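# Shortest Non-Crossing Steiner Forests with Terminals on Few Faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Non-Crossing Steiner Forest, each of several sets of terminals in a plane graph must be connected by a tree. The trees may overlap but may not cross, and their total weight is to be minimized. Let $k$ be the number of faces that carry the terminals. Polynomial-time algorithms were known for $k\le 2$ with terminal sets of bounded size [Kusakari, Masubuchi, Nishizeki 2001], and for every fixed $k$ when all sets are pairs [Erickson, Nayyeri, SODA 2011] or there is only one set [Erickson, Monma, Veinott 1987]. We solve the problem for any number of sets of any size in time $2^{O(k^2)}n^{O(\sqrt k)}$. The exponent of $n$ matches the known lower bound for a single set. Our algorithm adapts the approach of Pandey and van Leeuwen to Planar Multiway Cut: it combines a small skeleton of known homotopy with Steiner trees on intervals of terminals.

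## 1 Introduction

Several groups of pins on a single-layer board have to be wired up. Wires may run side by side through a channel, but they may never cross. How little wire suffices? If the channels are the edges of a plane graph, this is the following problem.

> **Non-Crossing Steiner Forest**
>
> *Instance:* A connected plane graph $G$, weights $\omega:E(G)\to\mathbb Q^+$, $k$ faces of $G$, and disjoint sets $N_1,\dots,N_q$ of terminals on these faces, called *nets*.
>
> *Question:* What is the least total weight of trees routed along $G$, one for each net, that can be pulled apart into pairwise disjoint trees?

An edge is paid for each time it is used, and a tree may run alongside itself. This is the model of Erickson and Nayyeri [10], with nets in place of pairs; Section 3 gives the formal definition. We write $n$ for the size of $G$ and $t$ for the number of terminals.

**Nets of two terminals.** For pairs, the problem asks for shortest non-crossing walks. Takahashi, Suzuki and Nishizeki [21] solved it for $k\le2$. Erickson and Nayyeri [10] solved it for all $k$ in time $2^{O(k^2)}n\log t$, and showed that optimal walks can have complexity exponential in $k$.

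**A single net.** For one net, the problem is Planar Steiner Tree. Erickson, Monma and Veinott [9] obtained time $n^{O(k)}$ by restricting the Dreyfus–Wagner recurrence [8] to intervals of terminals. Kisfaludi-Bak, Nederlof and van Leeuwen [13] improved this to $2^{O(k)}n^{O(\sqrt k)}$.

**Several larger nets.** Kusakari, Masubuchi and Nishizeki [15] gave an $O(n\log n)$-time algorithm for two faces and nets of bounded size. To our knowledge, it has remained open whether the problem is polynomial-time solvable for three faces.

### 1.1 Our contribution

We settle this question for every fixed number of faces, with no restriction on the number or size of the nets.

**Theorem 1.1.** *Non-Crossing Steiner Forest can be solved in time $2^{O(k^2)}n^{O(\sqrt k)}$. It can also be solved in time $2^{O(k^2)}t^{O(k)}n^{O(1)}$. Both algorithms return an optimal forest or report that no non-crossing forest exists.*

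Since $k\le t$, the second bound shows that the problem is fixed-parameter tractable in the number of terminals. The case of a single net gives a lower bound that matches the first exponent.

**Theorem 1.2 (implied by [13]).** *Non-Crossing Steiner Forest is W[1]-hard parameterized by $k$. It has no $f(k)n^{o(\sqrt k)}$-time algorithm, for any computable $f$, unless the Exponential Time Hypothesis fails.*

We also obtain an approximation scheme for the geometric problem. Here the terminals are vertices of a polygonal domain. We seek disjoint trees in the domain that meet its boundary exactly in their nets, and the optimum is the infimum of their total Euclidean length.

**Theorem 1.3.** *For a polygonal domain with $n$ vertices and $k$ boundary components, and $0<\varepsilon\le1$, a $(1+\varepsilon)$-approximate non-crossing Steiner forest can be found, if one exists, in time $2^{O(k^2)}(n/\varepsilon)^{O(\sqrt k)}$ on a real RAM.*

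The plan of the proof comes from the algorithm of Pandey and van Leeuwen [17] for Planar Multiway Cut. They show that a solution with unboundedly many terminals has a global structure of size $O(k)$. They guess its homotopy, fill in the rest with Steiner trees on intervals, and coordinate the intervals through small separators. For non-crossing forests, this plan needs a crossing bound that tolerates branching, and a proof that independently optimized trees do not cross.

### 1.2 Related Work

Homotopy and treewidth were combined for cut problems by Klein and Marx [14] and Colin de Verdière [7]. Focke et al. [11] study these problems on surfaces, including the case of few terminal faces. The enumeration of curve systems by crossing counts follows Chambers et al. [4] and Erickson and Nayyeri [10]. Cohen-Addad et al. [6] compute Steiner trees in a universal cover in order to approximate multicuts.

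Our crossing bound extends the reflection argument of Schaefer and Štefankovič [18], which was adapted to shortest walks in [10]. Our proof that optimal trees do not cross is a cut-and-paste argument in the tradition of Freedman, Hass and Scott [12]; see also [15] for uncrossing Steiner trees.

Schrijver [19] decides in polynomial time whether *vertex-disjoint* trees exist when $k$ is fixed, without minimizing their weight. For unrestricted points in the plane, the non-crossing problem is NP-hard already for pairs [1]. Bereg et al. [3] give an approximation scheme for two nets and a $(q+\varepsilon)$-approximation for $q$ nets. Bauer and Haunert [2] obtain the latter ratio for tours.

## 2 Overview

### 2.1 Previous Approaches

Turn the $k$ faces into holes, and join the holes by shortest paths. For pairs, each optimal walk crosses these paths $2^{O(k)}$ times, and the walks that cannot be pushed into the boundary form $O(k)$ parallel bundles. One can therefore enumerate their homotopy classes [10].

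A tree satisfies no such bound. If a shortest path runs past many terminals, then every branch leading to them may cross it. The same difficulty occurs in [17], where only the homotopy of a skeleton is guessed.

### 2.2 Warm-up: Guessing the Homotopy

We count how often a shortest path visits each *region* of the complement of the forest. For a suitable optimum, it does so at most $2^{k-1}$ times (Section 5.1). From this we construct at most $3k$ arcs, called *walls*, that each cross the forest at most once. They cut the surface into discs, called *rooms*, with at most three wall-sides each (Section 5.2). The adjacency graph of the rooms is our skeleton.

Apart from the positions of their ends among the terminals, there are only $2^{O(k^2)}$ choices for the walls. With $t^{O(k)}$ further guesses, we learn the homotopy of the whole forest. We then compute a minimum Steiner tree for each net in the universal cover, where all terminals lie on one face. Section 4 shows that, with consistent tie-breaking, these trees project to a non-crossing forest.

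### 2.3 Towards the Square Root

If we also record the vertex at which the forest passes through each wall, then its weight becomes a sum over the rooms. Each room sees at most three intervals of terminals and three further vertices, so its cost is easy to compute. We obtain a constraint problem on a planar graph of size $O(k)$, which we solve over a tree decomposition of width $O(\sqrt k)$.

## 3 Preliminaries

**The surface.** We assume that each net has at least two terminals and each of the $k$ faces has at least one. We also assume that every terminal has degree one. Otherwise, we move it to a new pendant vertex at its corner of its face, which adds a constant to the optimum.

From each of the $k$ faces, remove an open disc whose boundary passes through the terminals of that face and otherwise avoids $G$. The result is a sphere $\Sigma$ with $k$ holes. Place a dual vertex in every component of $\Sigma\setminus G$, choosing it on $\partial\Sigma$ if the component meets $\partial\Sigma$. Draw a dual edge $e^*$ of weight $\omega(e)$ across every edge $e$. This is the augmented dual of [5, 17]. It cuts $\Sigma$ into discs, called *cells*, one for each vertex of $G$.

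**Solutions.** A *drawing* is a finite graph embedded in $\Sigma$ that avoids the dual vertices and crosses the dual edges transversally, finitely often. Its *length* is the weight of the crossed edges, counted with multiplicity. A *solution* $F$ consists of pairwise disjoint drawn trees $F_1,\dots,F_q$ with $F_i\cap\partial\Sigma=N_i$. We seek a solution of minimum length, denoted $\mathrm{OPT}$. By pruning and local perturbation, we may assume that the leaves of $F_i$ are exactly $N_i$ and that all degrees are at most three.

For a finite set $Z$ on the boundary of a disc, the *gaps* of $Z$ are the open arcs between its consecutive points. Two disjoint sets *interleave* if one meets two gaps of the other. A family of such sets can be connected by disjoint trees in the disc if and only if no two of them interleave.

**The cut system.** Fix a terminal $r$ on the first hole and a shortest-path tree of $G$ rooted at $r$. Replace $\omega(e)$ by the pair $(\omega(e),0)$ if $e$ is in this tree, and by $(\omega(e),1)$ otherwise. Pairs are compared lexicographically. An optimum for the new weights is an optimum for the old ones. Moreover, every subpath of a tree path starting at $r$ is now the unique shortest walk between its ends.

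Take the tree paths from $r$ to one terminal on each other hole. Draw them side by side as disjoint arcs whose ends are non-terminal points of $\partial\Sigma$. These $k-1$ *cut arcs* form the *cut system* $K$. Every subarc of a cut arc is a shortest curve between its ends. Cutting $\Sigma$ along $K$ gives a disc $\Delta$. For $k\ge2$, its boundary alternates between $2(k-1)$ *cut sides* and $2(k-1)$ *boundary sides*.

**The universal cover.** The universal cover $\tilde\Sigma$ consists of copies of $\Delta$, called *tiles*, glued along cut sides in a tree pattern. Any finite connected union of tiles is a disc. The deck group $\Pi$ is free. Let $\tilde G$ be the preimage of $G$. For a finite set $Z\subseteq V(\tilde G)$, let $\operatorname{st}(Z)$ be the weight of a minimum Steiner tree for $Z$ in $\tilde G$.

Given a solution, choose a lift of each tree $F_i$ and let $\tilde N_i$ be its set of leaves. We call these sets *lifted nets*. The edges crossed by the lift connect $\tilde N_i$, so the length of $F_i$ is at least $\operatorname{st}(\tilde N_i)$.

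**Theorem 3.1 ([9]).** *A minimum Steiner tree in a plane graph can be computed in polynomial time if its terminals lie on a constant number of faces.*

This also applies to lexicographic weights. A tree uses each edge at most once, so such weights can be encoded as integers of polynomial bit length.

## 4 Steiner Trees in the Universal Cover

### 4.1 Locality

For a finite connected union $U$ of tiles, let $\tilde G[U]$ be the subgraph induced by the vertices whose cells meet $U$. The cut system splits each cell into at most $k$ parts, so this graph has at most $kn$ vertices per tile. It lies in a disc with all its lifted terminals on the boundary. Hence these terminals lie on one face.

**Lemma 4.1.** *If $Z\subseteq V(\tilde G[U])$, then every minimum Steiner tree for $Z$ is contained in $\tilde G[U]$.*

*Proof.* Suppose that a minimum Steiner tree $A$ has a vertex outside $\tilde G[U]$. Its cell is separated from $U$ by a lifted cut arc, which follows a path $\pi$ of $\tilde G$. Let $O$ be the set of vertices whose cells lie entirely beyond this arc. Then $O\cap Z=\emptyset$, and every neighbor of $O$ outside $O$ lies on $\pi$.

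Take a component $C$ of $A[O]$. If it has only one neighbor in $A$, delete it. Otherwise, replace $C$ and its incident edges by the subpath of $\pi$ between its first and last neighbor on $\pi$. This subpath is the unique shortest walk between its ends, so it is lighter than the path through $C$. In both cases $Z$ stays connected and the weight decreases, a contradiction. ∎

### 4.2 Straightening

We need a way to break ties that commutes with $\Pi$. A free group has a left-invariant total order in which two words can be compared in polynomial time [20]. Fix a lift $\tilde e$ of every edge $e$ of $G$. Order the edges $g\tilde e$ of $\tilde G$ first by $e$ and then by $g\in\Pi$. This order is $\Pi$-invariant.

Compare finite multisets of edges first by weight, and then by the multiplicity of the largest edge on which they differ. This is a $\Pi$-invariant total order that respects addition. The *canonical tree* of $Z$ is the least multiset whose edges connect $Z$. It exists because weights are positive and $\tilde G$ is locally finite, and it is a minimum Steiner tree.

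A *drawing of* a canonical tree $A$ is a drawn tree with the same terminals as leaves that crosses $e^*$ once for each $e\in A$ and crosses no other dual edge. Whenever we consider finitely many trees, we work in a disc $X$ of tiles that contains a neighborhood of all their cells. The cyclic order of their terminals on $\partial X$ does not depend on the choice of $X$.

**Lemma 4.2.** *Let $A$ and $B$ be the canonical trees of two disjoint, non-interleaving sets of lifted terminals, each of size at least two. Then $A$ and $B$ have disjoint drawings.*

*Proof.* Take drawings of $A$ and $B$ in general position. Let $I_A$ and $I_B$ be disjoint minimal arcs of $\partial X$ containing their respective terminals. Let $P$ be the path in the drawing of $A$ between the ends of $I_A$, and let $X_A$ be the closed disc bounded by $P\cup I_A$. Every branch leaving $P$ ends on $I_A$, so the drawing of $A$ lies in $X_A$. Define $Q$ and $X_B$ likewise for $B$. If $P$ and $Q$ are disjoint, then so are $X_A$ and $X_B$, and we are done.

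Otherwise, consider the plane graph $\partial X\cup P\cup Q$. It is 2-connected, so its closed faces are discs. Let $Y_A$ and $Y_B$ be its closed faces in $X$ incident to $I_A$ and $I_B$. The interior of $Y_A$ lies in $X_A\setminus X_B$, and that of $Y_B$ lies in $X_B\setminus X_A$. Thus $Y_A$ and $Y_B$ share no edge. They can meet only as opposite corners at crossings of $P$ and $Q$.

The boundary of $Y_A$ consists of $I_A$ and an arc $P'\subseteq P\cup Q$. From each terminal of $A$, follow the drawing of $A$ towards an end of $P$ until reaching $P'$. These paths lie in $Y_A$, and together with $P'$ they contain a tree $A'$ whose leaves are the terminals of $A$. Define $B'\subseteq Y_B$ in the same way.

Both $A'$ and $B'$ lie in the union of the two original drawings, and they share only crossing points of $P$ and $Q$. Hence the multisets of edges that they cross sum to a sub-multiset of $A+B$. By the definition of canonical trees, the first multiset is at least $A$ and the second is at least $B$. So they equal $A$ and $B$, and $A'$ and $B'$ are drawings of $A$ and $B$. Rounding their shared corners makes them disjoint. ∎

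**Lemma 4.3.** *Let $\tilde N_1,\dots,\tilde N_q$ be the lifted nets of a solution. Then there is a solution of length $\sum_i\operatorname{st}(\tilde N_i)$. If each $\tilde N_i$ is given within a connected union of $s$ tiles, this solution can be constructed in time polynomial in $s$ and $n$.*

*Proof.* Let $\mathcal T$ be the family of canonical trees of the sets $g\tilde N_i$, over all $g\in\Pi$ and all $i$. This family is $\Pi$-invariant, and each edge belongs to finitely many of its members. The lifts of the given solution are pairwise disjoint, so the sets $g\tilde N_i$ do not interleave. Hence Lemma 4.2 applies to every two members of $\mathcal T$.

Fix an oriented edge $e$ and a tree $A\in\mathcal T$ containing it. Exactly two gaps of the terminals of $A$ have one end in each component of $A-e$. One lies to the left of $e$ and the other to the right. For another tree $B\in\mathcal T$ containing $e$, write $A<_eB$ if the terminals of $B$ lie in the left gap of $A$.

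Consider disjoint drawings of $A$ and $B$, and suppose that $B$ crosses $e^*$ to the left of $A$. The part of $e^*$ between the two crossings meets neither tree. So the terminals of $B$ lie in the left gap of $A$, and those of $A$ lie in the right gap of $B$. Therefore exactly one of $A<_eB$ and $B<_eA$ holds, and it gives the order along $e^*$ in every pair of disjoint drawings.

The relation is also transitive. If $A<_eB<_eC$, then the terminals of $A$ and $C$ lie in different gaps of $B$. Hence the terminals of $B$ and $C$ lie in the same gap of $A$, and $A<_eC$.

On every dual edge $e^*$, place one point for each tree containing $e$, in the order $<_e$. This can be done $\Pi$-invariantly. On the boundary of a cell, the points of two trees appear in the same cyclic order as in their disjoint drawings. A drawing of a tree meets each cell in a connected set, so these points do not interleave. We can therefore join the points of each tree inside the cell, disjointly for all trees. The cell of a terminal is entered only by its own tree, which we extend to the terminal.

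Do this in one lift of each cell and translate the result. We obtain a $\Pi$-invariant family of pairwise disjoint drawings, which projects to a solution of the stated length.

For the construction, compute the $q$ canonical trees by Lemma 4.1 and Theorem 3.1. To compare two uses of an edge of $G$, translate the two trees so that these uses coincide and inspect the cyclic order of their terminals. ∎

In particular, every lifted tree of an optimal solution has length exactly $\operatorname{st}(\tilde N_i)$, and the edges that it crosses form a minimum Steiner tree.

## 5 Crossings and the Skeleton

In this section and the next, let $k\ge2$. If a solution exists, let $F$ be an optimal solution in general position with respect to $K$ that crosses $K$ as few times as possible. A *region* is a component of $\Sigma\setminus F$.

### 5.1 Visits to a Region

**Lemma 5.1.** *Let $\tau$ be a subarc of a cut arc that crosses $F$ and whose ends lie in the interior of $\Sigma$, off $F$ and off the dual edges. Then some path in $F$ between two terminals crosses $\tau$ an odd number of times.*

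*Proof.* Suppose not. Cut $F$ into *pieces* at its crossings with $\tau$. In each tree, color the pieces black and white so that the two pieces at each crossing have different colors. By assumption, we can do this so that all terminals lie in black pieces. Every white piece is then a tree with at least two leaves, all of them on $\tau$.

Let $D$ be a thin closed disc around $\tau$ with $D\cap K=\tau$. Choose coordinates in which $D$ is round, $\tau$ is its horizontal diameter, and $F$ and the dual edges meet $D$ in vertical chords. Each chord of $F$ has a black end and a white end, which are mirror images in $\tau$.

For a white piece $W$, let $Z_W=W\cap\partial D$, and let $\bar Z_W$ be its mirror image. Thus $\bar Z_W$ consists of the black ends that $W$ connects. The sets $W\setminus\operatorname{int}D$ are connected and pairwise disjoint. They lie in the complement of $\operatorname{int}D$ in the sphere, which is a disc. So no two sets $Z_W$ interleave, and neither do two sets $\bar Z_W$. Consequently, the convex hulls of the sets $\bar Z_W$ are pairwise disjoint.

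Delete all white pieces and everything in the interior of $D$. For each white piece $W$, list $\bar Z_W$ from left to right as $p_1,\dots,p_m$. Draw the segment $p_1p_m$, and join each remaining $p_j$ to it by a vertical segment. This tree lies in the convex hull of $\bar Z_W$ and restores the connections made by $W$. After a small perturbation, we again have a solution in general position.

The new tree crosses the same dual edges as the subarc of $\tau$ between the leftmost and rightmost leaves of $W$. That subarc is a shortest curve, and $W$ connects its ends. So the new tree is no longer than $W$. It consists of $m-1$ segments and therefore crosses $\tau$ at most $m-1$ times, whereas $W$ accounted for $m$ crossings. No other crossing with $K$ is created. This contradicts the choice of $F$. ∎

**Lemma 5.2.** *For every cut arc $\sigma$ and region $R$, the set $\sigma\cap R$ has at most $2^{k-1}$ components.*

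*Proof.* Choose a generic point $x_j$ in each component, and a curve $\alpha_j$ in $R$ from $x_j$ to $x_1$. Each $\sigma[x_1,x_j]+\alpha_j$ is a closed curve. The group $H_1(\Sigma;\mathbb Z_2)$ has $2^{k-1}$ elements. If there are more components than that, then two of these curves, with indices $i\ne j$, have the same class. Hence
$$\sigma[x_i,x_j]+\alpha_i+\alpha_j$$
is null-homologous modulo two. It therefore crosses every arc with both ends on $\partial\Sigma$ an even number of times.

The curves $\alpha_i$ and $\alpha_j$ avoid $F$. So every path in $F$ between terminals crosses $\sigma[x_i,x_j]$ an even number of times. This subarc does cross $F$, because its ends lie in different components of $\sigma\cap R$. This contradicts Lemma 5.1. ∎

### 5.2 Walls and Rooms

**Definition 5.3.** A *wall system* is a family of at most $3k$ disjoint simple arcs in $\Sigma$, called *walls*, that meet $\partial\Sigma$ exactly in their ends and contain no terminal. Cutting along the walls must give discs, called *rooms*, each with two or three wall-sides on its boundary. Both sides of a wall may belong to the same room.

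**Lemma 5.4.** *There is a wall system in which each wall crosses $F$ at most once and crosses $K$ at most $k2^k$ times.*

*Proof.* The proof has three steps.

*Making the regions discs.* The set $F\cup\partial\Sigma\cup K$ is connected. Split $K$ into segments at its crossings with $F$. Starting from $F\cup\partial\Sigma$, repeatedly add a segment that joins two different components, until the graph is connected. Push the added segments slightly off $K$, so that their ends are distinct.

Let $F^+$ be $F$ together with these segments. It is a forest, and $H=F^+\cup\partial\Sigma$ is a connected plane graph. After suppressing vertices of degree two, $H$ is cubic. Call its faces in $\Sigma$ *fields*. Every field is a disc. It has an edge on $\partial\Sigma$, because $F^+$ contains no cycle. It is also contained in a region, so by Lemma 5.2 it meets $K$ in at most $(k-1)2^{k-1}$ disjoint chords.

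*Drawing the arcs.* Cut along $F^+$, and view each field as a round disc in which the chords of $K$ are straight. Choose one of its sides on $\partial\Sigma$ as its *base*. Mark a generic point on every edge of $H$. In each field, draw disjoint straight segments from distinct points of the base to the marked points of all other sides. Each segment crosses each chord at most once.

At the marked point of each edge of $F^+$, join the two segments that end there. We obtain disjoint arcs with ends on $\partial\Sigma$, each made of one or two segments. Every arc crosses $F$ at most once and $K$ at most $(k-1)2^k$ times.

The segments split each field into sectors, one for each corner. The sectors at a vertex of $H$ glue to a disc; there are three at an interior vertex and two at a boundary vertex. This disc has at most one arc-side for each of the three edge-ends at the vertex. So the arcs cut $\Sigma$ into discs with at most three arc-sides each.

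*Removing arcs.* Suppose that there are at least two discs and one has at most two arc-sides. Since $\Sigma$ is connected, it shares an arc with a different disc. Delete that arc. The merged piece is a disc with at most $2+3-2=3$ arc-sides.

When this process stops, there are two cases. If one disc remains, its number of arc-sides is even, at most three, and nonzero since $k\ge2$. So there is one arc. Otherwise, all discs have three arc-sides. With $a$ arcs and $d$ discs, we then have $3d=2a$ and $d-a=\chi(\Sigma)=2-k$, so $a=3k-6$. In both cases, the remaining arcs form a wall system. ∎

## 6 The Algorithm

### 6.1 Topologies

A wall system appears in $\Delta$ as a family of disjoint chords. Call the system *reduced* if no chord has both ends on the same side of $\Delta$.

Every wall system can be reduced by an isotopy that fixes $\partial\Sigma$ and adds no crossing with $K$. Indeed, an innermost chord with both ends on one cut side can be pushed across that side, which removes two crossings. A chord with both ends on one boundary side cannot occur, since an innermost such chord would cut off a room with one wall-side.

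**Definition 6.1.** A *topology* is the chord diagram in $\Delta$ of a reduced wall system with at most $M=3k(k2^k+1)$ chords. It records the sides containing the ends of each chord and the order of the ends on each side. It does not record their positions among the terminals.

The wall system of Lemma 5.4, once reduced, has such a topology.

**Lemma 6.2.** *All topologies can be enumerated in time $2^{O(k^2)}$.*

*Proof.* A reduced diagram is determined by the number of chords between each pair of sides. The pairs with a nonzero number form an outerplanar graph on $4(k-1)$ vertices, so there are $O(k)$ of them. This gives $(kM)^{O(k)}=2^{O(k^2)}$ candidates. For each, we glue the paired cut sides and check Definition 5.3 in time $2^{O(k)}$. ∎

Fix a topology. It determines the lifted rooms, their adjacencies, and the tiles that they meet. The lifted rooms form a tree of maximum degree three. For a lifted room $\tilde\rho$, let $U(\tilde\rho)$ be the union of all tiles that meet a lifted room at distance at most $3k$ from $\tilde\rho$. Each lifted room meets at most $M+1$ tiles. Hence $U(\tilde\rho)$ is a connected union of $2^{O(k)}$ tiles.

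### 6.2 States and Room Costs

Choose a *root* terminal in every net, and fix a lift $\tilde\gamma$ of every wall $\gamma$.

**Definition 6.3.** A *state* of a wall $\gamma$ gives a *position* for each of its ends, namely the number of terminals that precede the end on its boundary side. It also says whether $\gamma$ has a *port*. If so, it specifies:

- a net;
- a *depth* in $\{0,\dots,3k\}$ for each side of $\gamma$;
- a vertex $v_\gamma$ that lies in $\tilde G[U(\tilde\rho)]$ for both lifted rooms $\tilde\rho$ incident to $\tilde\gamma$.

We call $gv_\gamma$ the *port vertex* of the lift $g\tilde\gamma$.

A port stands for a crossing of the wall by a tree, and the depths will certify that each net is connected. Each wall has $2^{O(k)}n^{O(1)}$ states.

Consider a room $\rho$ and states for its walls. If two consecutive wall ends on one boundary side bound an arc of $\rho$, their positions must be weakly increasing along that side. If this fails, the room has infinite cost. Otherwise, the positions determine the terminals on the boundary of $\rho$.

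The *items* of $\rho$ are these terminals, together with one *port item* for each wall-side of $\rho$ whose wall has a port. The items are cyclically ordered, and each belongs to a net. The two port items of a wall are *partners*.

**Definition 6.4.** A partition of the items into *blocks* is *admissible* if:

1. no two blocks interleave;
2. the items of a block belong to one net, and its port items have equal depth;
3. every block contains the root of its net, or a port item whose partner has smaller depth.

Choose a lift $\tilde\rho$. For a block $b$, let $\tilde b$ consist of the lifts of its terminals on $\tilde\rho$ and the port vertices of its port items on $\tilde\rho$. The *cost* of $\rho$ is the minimum of $\sum_b\operatorname{st}(\tilde b)$ over all admissible partitions, or infinity if there is none. It does not depend on the chosen lift.

**Lemma 6.5.** *Given the states of its walls, the cost of a room can be computed in time $2^{O(k)}n^{O(1)}$.*

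*Proof.* By condition 3, a net without port items has at most one block. At most three nets have port items, and each has at most four blocks. A partition of a cyclic sequence into at most four non-interleaving blocks consists of at most six intervals. So there are $t^{O(1)}$ admissible partitions, and we can list them all.

Each set $\tilde b$ lies in $\tilde G[U(\tilde\rho)]$, which has $2^{O(k)}n$ vertices. All but at most three vertices of $\tilde b$ lie on one face. We therefore obtain $\operatorname{st}(\tilde b)$ from Lemma 4.1 and Theorem 3.1. ∎

### 6.3 Correctness

An *assignment* gives a state to every wall of a topology. Its cost is the sum of the costs of the rooms.

**Lemma 6.6.** *From an assignment of finite cost $c$, a solution of length at most $c$ can be constructed in time $2^{O(k)}n^{O(1)}$.*

*Proof.* Any two consecutive wall ends on a boundary side bound an arc of some room. So the positions are in the correct order, and we can draw the walls accordingly. Mark a point on every wall with a port. In each room, take an admissible partition that attains the cost, and connect its blocks by disjoint trees using condition 1.

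Form a graph on all blocks by joining the blocks of partner items. By condition 2, adjacent blocks belong to the same net. By conditions 2 and 3, we can move from any block to blocks of smaller depth until we reach the root of its net. So the blocks of each net form a connected graph. Keep a spanning tree of this graph, and cut the drawing at the other ports. After pruning, we obtain a solution.

Lift the tree of a net $N_i$ in this solution. Each of its blocks lifts into one lifted room. Two blocks joined at a retained port lie on the two sides of the same lifted wall, so their sets $\tilde b$ share a port vertex. The union of minimum Steiner trees for these sets is therefore connected and contains $\tilde N_i$. Summing over all nets gives $\sum_i\operatorname{st}(\tilde N_i)\le c$.

Each tree crosses at most $3k$ walls, so each $\tilde N_i$ lies in some $U(\tilde\rho)$. Lemma 4.3 now gives the required solution. ∎

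**Lemma 6.7.** *If a solution exists, then some topology has an assignment of cost at most $\mathrm{OPT}$.*

*Proof.* Let $F$ be the solution of Section 5, and let $\Gamma$ be the wall system of Lemma 5.4. Reduce $\Gamma$ and take the resulting topology. The reducing isotopy lifts to one that fixes $\partial\tilde\Sigma$ and commutes with $\Pi$. It identifies the lifted walls and rooms of $\Gamma$ with those of the topology, and it preserves their terminals.

Take the positions of the wall ends from $\Gamma$. Give a port to each wall crossed by $F$, with the net of the crossing tree. Let $v_\gamma$ be the vertex in whose cell the preimage of $F$ crosses the lifted wall of $\Gamma$ corresponding to $\tilde\gamma$.

We check that $v_\gamma$ is allowed. The lifted tree through this crossing crosses at most $3k$ lifted walls. So all its terminals lie in $U(\tilde\rho)$, for either lifted room $\tilde\rho$ incident to $\tilde\gamma$. As noted after Lemma 4.3, the edges that it crosses form a minimum Steiner tree. By Lemma 4.1, this tree lies in $\tilde G[U(\tilde\rho)]$, and hence so does $v_\gamma$.

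The walls of $\Gamma$ cut $F$ into subtrees. Give each port item the number of wall crossings between its subtree and the root of its net as its depth. In every room, the subtrees then induce an admissible partition. The lift of the subtree of a block $b$ connects the cells of $\tilde b$, so its length is at least $\operatorname{st}(\tilde b)$. Hence the assignment costs at most the length of $F$. ∎

## 7 Proofs of Theorems 1.1 and 1.3

*Proof of Theorem 1.1.* If $k=1$, then $\Sigma$ is a disc and is its own universal cover. A solution exists exactly when no two nets interleave, and Lemma 4.3 constructs an optimal one. So let $k\ge2$.

Enumerate the topologies by Lemma 6.2. By Lemmas 6.6 and 6.7, it suffices to find an assignment of minimum cost over all of them. If every cost is infinite, there is no solution.

For a fixed topology, the incidence graph of rooms and walls is planar and has $O(k)$ vertices. The planar separator theorem [16] gives a tree decomposition of width $O(\sqrt k)$. In each bag, replace every room by its at most three walls. This yields a tree decomposition on the walls, still of width $O(\sqrt k)$, in which the walls of each room share a bag.

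Charge each room to one such bag, and compute its costs by Lemma 6.5. Process the decomposition from the leaves up. For each choice of states in a bag, store the minimum total cost of the rooms charged to its subtree. This takes time $(2^{O(k)}n^{O(1)})^{O(\sqrt k)}$ per topology, and $2^{O(k^2)}n^{O(\sqrt k)}$ in total.

For the second bound, omit the vertices $v_\gamma$ from the states. Enumerate the remaining data of all walls and an admissible partition of every room. Since $k\le t$, there are $t^{O(k)}$ choices per topology. As in Lemma 6.6, each choice gives the lifted nets of a solution, each within $2^{O(k)}$ tiles. Apply Lemma 4.3 to every choice and keep the shortest result. The choice in Lemma 6.7 gives the lifted nets of $F$, so this result is optimal. ∎

*Proof of Theorem 1.3.* Let $\lambda$ be the Euclidean optimum. For a finite set $S$ of points containing all vertices of the domain, let $G_S$ be the plane graph formed by all segments in the domain between points of $S$, with Euclidean weights. Its $k$ distinguished faces are the components of the complement of the domain. We disregard the constant contributed by the pendant edges.

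A solution for $G_S$ can be drawn arbitrarily close to $G_S$ and pushed into the domain. This gives a Euclidean solution of arbitrarily close length. Conversely, every Euclidean solution determines lifted nets to which Lemma 4.3 applies. A shortest curve in the universal cover of the domain between lifts of points of $S$ bends only at lifted vertices of the domain. It is therefore a walk in $\tilde G_S$.

First let $S$ consist of the vertices of the domain. Walk around each lifted tree of a Euclidean solution, and join consecutive terminals by shortest curves. This connects the lifted net with at most twice the length of the tree. By Lemma 4.3, the optimum $L$ for $G_S$ satisfies $\lambda\le L\le2\lambda$. Compute $L$ by Theorem 1.1.

Now put $\delta=\varepsilon L/(12t)$. Triangulate the domain, and take a square grid whose squares have diameter at most $\delta$ and side $\Theta(\delta)$. For every square within distance $2L$ of a terminal and every triangle that it meets, add a point of their intersection to $S$. Then $G_S$ has size $(n/\varepsilon)^{O(1)}$.

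Consider a Euclidean solution of length $\ell\le2L$. We may assume that it has maximum degree three, and thus fewer than $t$ branch points. Each is joined to a point of $S$ by a segment in the domain of length at most $\delta$. In the cover, move the branch points along these segments and replace the tree edges by shortest curves. This adds at most $3t\delta\le\varepsilon\lambda/2$ to the length.

By Lemma 4.3, the optimum for $G_S$ is at most $\ell+\varepsilon\lambda/2$. Letting $\ell$ tend to $\lambda$ bounds it by $(1+\varepsilon/2)\lambda$. Solve this instance by Theorem 1.1 and draw the result close enough to $G_S$. ∎
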